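\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\nc}{\newcommand}
\nc{\KK}{\mathbb K}\nc{\QQ}{\mathbb Q}\nc{\LL}{\mathbb L}\nc{\ZZ}{\mathbb Z}
\nc{\cO}{\mathcal O}\nc{\cR}{\mathcal R}\nc{\cL}{\mathcal L}\nc{\cP}{\mathcal P}
\nc{\A}{\mathfrak a}\nc{\B}{\mathfrak b}\nc{\C}{\mathfrak c}\nc{\G}{\mathfrak g}
\nc{\I}{\mathfrak i}\nc{\kk}{\mathfrak k}\nc{\lie}{\mathfrak l}\nc{\mm}{\mathfrak m}
\nc{\N}{\mathfrak n}\nc{\pp}{\mathfrak p}\nc{\qq}{\mathfrak q}\nc{\sss}{\mathfrak s}
\nc{\GL}{\mathfrak{gl}}\nc{\SL}{\mathfrak{sl}}\nc{\SG}{\mathfrak S}
\nc{\hh}{\mathsf h}\nc{\one}{\mathbf 1}\nc{\wt}{\widetilde}\nc{\fh}{[[\hbar]]}
\nc{\on}{\operatorname}\nc{\id}{\on{id}}\nc{\Ad}{\on{Ad}}\nc{\tr}{\on{tr}}

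\begin{document}

\title[Quantization functors and the choice of an associator]
{Quantization functors of Lie bialgebras and the choice of an associator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Etingof--Kazhdan quantization of a finite-dimensional Lie
bialgebra is, up to isomorphism, independent of the associator. More precisely,
the twists $J_\Phi$ attached to different associators become gauge equivalent
after multiplication by Drinfeld's invariant twist. The result also holds for
Lie bialgebras of finite rank over $\KK\fh$. It fails in infinite dimension: we
construct one Lie bialgebra whose quantization determines the associator.
\end{abstract}

\maketitle

\subsection*{Introduction}

Let $\KK$ be a field of characteristic $0$. To each Drinfeld associator $\Phi$,
Etingof and Kazhdan \cite{EK1,EK2} attached a functor $Q_\Phi$ from Lie bialgebras
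to quantized universal enveloping (QUE) algebras. It is built from a twist
$J_\Phi$, which solves an equation $\wt d(J_\Phi)=\Phi$. Enriquez
\cite[Theorem 2.1]{E1} solved this equation cohomologically, and showed that for a
{\it fixed} $\Phi$ the universal solution with linear term $-r/2$ is unique up to
gauge.

This leaves open how the quantization varies with $\Phi$. At the level of
universal formulas, Merkulov and Willwacher \cite{MW} showed that homotopy classes
of universal quantizations form a torsor under the Grothendieck--Teichm\"uller
group. Frost \cite{Fr} showed that the Lie algebra of this group still acts
nontrivially, up to homotopy, when traces are allowed. These results do not decide
whether $Q_\Phi(\A)$ and $Q_{\Phi'}(\A)$ are isomorphic for a {\it given} Lie
bialgebra $\A$. To our knowledge, this was known only for special classes, such as
Kac--Moody \cite{EK6} and nondegenerate triangular Lie bialgebras (see the
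discussion in \cite{E2}).

We answer this question as follows.

(1) If $\A$ is finite-dimensional, the uniqueness of the twist holds
{\it across} associators: $J_\Phi$ is gauge equivalent to $J_{\Phi'}F$, where $F$
is an invariant twist relating $\Phi$ to $\Phi'$. Hence
$Q_\Phi(\A)\simeq Q_{\Phi'}(\A)$ (Theorem \ref{thm:main}). The same is true in
finite rank over $\KK\fh$, so the correspondence between isomorphism classes of
such Lie bialgebras and of their QUE algebras is canonical
(Corollary \ref{cor:main}).

(2) There is a Lie bialgebra $\A^\infty$ of countable dimension, defined over
$\QQ$, such that $Q_\Phi(\A^\infty)\simeq Q_{\Phi'}(\A^\infty)$ only if
$\Phi=\Phi'$. Any two associators are already distinguished by a finitely
presented Lie bialgebra (Theorem \ref{thm:inf}).

The existence of $F$ is due to Drinfeld \cite{Dr1,Dr2}; see also \cite{LM}. It
identifies the Drinfeld categories of the double of $\A$ for $\Phi$ and $\Phi'$.
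What has to be shown for (1) is that this identification preserves the two Verma
module coalgebras from which $J_\Phi$ is built. We do this by induction on the
dimension, using a Harish-Chandra type homomorphism (Section \ref{sect:fd}) and a
structure result for Manin pairs (Appendix \ref{app:manin}). For (2), we show that
$F$ moves the defining relations of certain quadratic Lie bialgebras
(Section \ref{sect:inf} and Appendix \ref{app:central}).

\section{Invariant twists} \label{sect:twists}

\subsection{Notation}

An {\it associator} is an element $\Phi(t_{12},t_{23})$, the exponential of a Lie
series over $\KK$ without linear term, which satisfies the pentagon relation, the
hexagon relations with $e^{t_{12}/2}$, and the duality relation
$\Phi^{3,2,1}=\Phi^{-1}$ (see \cite{Dr2}). We fix two associators $\Phi,\Phi'$.

In Sections \ref{sect:twists} and \ref{sect:fd}, $\cO$ is a principal ideal domain
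containing $\KK$, for example $\KK$ or $\KK[[s]]$. Lie algebras are free
$\cO$-modules of finite rank. We write $\Delta$ and $S$ for the usual coproduct
and antipode of $U(\G)$, and $x^{12,3}=(\Delta\otimes\id)(x)$, etc. For invertible
$J\in U(\G)^{\otimes2}\fh$ and $u\in U(\G)\fh$, we set, as in \cite{E1},
$$
\wt d(J)=(J^{2,3}J^{1,23})^{-1}J^{1,2}J^{12,3},\qquad
u*J=(u\otimes u)J\Delta(u)^{-1}.
$$
If $\wt d(J)$ is $\G$-invariant, then $\wt d(u*J)=\wt d(J)$.

Given $t\in S^2(\G)^\G$, we still write $\Phi$ for
$\Phi(\hbar t^{1,2},\hbar t^{2,3})$. An {\it invariant twist} is an element
$F\in1+\hbar(U(\G)^{\otimes2})^\G\fh$. It is {\it symmetric} if $F^{2,1}=F$. We set
$$
\Phi^F=F^{2,3}F^{1,23}\,\Phi\,(F^{1,2}F^{12,3})^{-1}.
$$
Then $(\Phi^F)^G=\Phi^{GF}$, and $\Phi^{z*F}=\Phi^F$ for central $z$. Moreover,
\begin{equation} \label{JF}
\text{if }\wt d(J)=\Phi',\text{ then }\quad \wt d(JF)=\Phi\iff\Phi^F=\Phi'.
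\end{equation}
An invariant twist commutes with $t$, because
$2t=\Delta(C)-C\otimes1-1\otimes C$ for a central element $C$. So twisting by a
symmetric invariant twist preserves the pentagon, hexagon and duality relations.

\subsection{A natural homotopy} \label{sect:homotopy}

For a free $\cO$-module $V$, the co-Hochschild differential on
$S(V)^{\otimes n}$ is
$$
dx=x^{2,\ldots,n+1}+\sum_{k=1}^n(-1)^kx^{1,\ldots,\{k,k+1\},\ldots,n+1}
+(-1)^{n+1}x^{1,\ldots,n}.
$$
Let $\Pi$ be the projection to $V^{\otimes n}$ followed by antisymmetrization. It
identifies the cohomology with $\wedge^n(V)$ (see \cite{Dr1} or
\cite[Section 1]{E1}). The part of polynomial degree $N$ of the complex is
$C^\bullet_N\otimes_{\SG_N}V^{\otimes N}$, where $C_N^\bullet$ is a complex of
$\QQ\SG_N$-modules. Since $\QQ\SG_N$ is semisimple, we can fix equivariant
homotopies on the $C_N^\bullet$ which give an operator $\hh$ with
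$$
d\hh+\hh d=\id-\Pi .
$$
The operator $\hh$ is natural in $V$. It preserves the polynomial degree, commutes
with $\GL(V)$, and preserves every filtration induced by a filtration of $V$. We
transport $d$, $\Pi$ and $\hh$ to $U(\G)^{\otimes\bullet}$ by the symmetrization
map, which is an isomorphism of coalgebras and of $\G$-modules.

\subsection{The twist relating two associators}

A {\it Lie filtration} of $\G$ is a finite decreasing filtration
$(\G^i)_{i\in\ZZ}$ by direct summands with $[\G^i,\G^j]\subset\G^{i+j}$. It induces
filtrations on the algebras $U(\G)^{\otimes n}$. The following is Drinfeld's
construction \cite{Dr1}, with a record of its properties.

\begin{prop} \label{prop:F}
One can attach to each pair $(\G,t)$ a symmetric invariant twist $F=F_{\G,t}$ with
$\Phi^F=\Phi'$, compatibly with isomorphisms and extension of scalars, in such a
way that:

{\rm(a)} $F_{\G_1\oplus\G_2,t_1+t_2}=F_{\G_1,t_1}F_{\G_2,t_2}$, and $F=1$ if $\G$ is
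abelian;

{\rm(b)} $F_{\G,t}\cdot(S\otimes S)(F_{\G,-t})=1$;

{\rm(c)} if $t\in\sum_i\G^i\otimes\G^{-i}$ for a Lie filtration, then all
coefficients of $F$ have filtration degree $\geq0$;

{\rm(d)} if the lowest term $\psi$ of the series $\Phi'-\Phi$ has degree $m$, then
$F=1+\hbar^mf+O(\hbar^{m+1})$. Here $f=\frac12(\hh\varphi+(\hh\varphi)^{2,1})$ with
$\varphi=\psi(t^{1,2},t^{2,3})$, and $df=\varphi$.
\end{prop}

\begin{proof}
Put $F_0=1$. Suppose that $F_{n-1}$ is a symmetric invariant twist with
$\Phi'-\Phi^{F_{n-1}}=\hbar^n\varphi+O(\hbar^{n+1})$. Then $\varphi$ is invariant.
Comparing the pentagon, hexagon and duality relations for the two terms, we get
$$
d\varphi=0,\qquad\varphi^{3,1,2}-\varphi^{1,3,2}+\varphi=0,\qquad
\varphi^{3,2,1}=-\varphi .
$$
The second relation gives $\Pi\varphi=0$, so $d\hh\varphi=\varphi$. We have
$d(x^{2,1})=-(dx)^{3,2,1}$, so $f=\frac12(\hh\varphi+(\hh\varphi)^{2,1})$ also
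satisfies $df=\varphi$. Put $F_n=e^{\hbar^nf}F_{n-1}$. Then
$\Phi^{F_n}\equiv\Phi'$ modulo $\hbar^{n+1}$. We set $F=\lim F_n$, and (d) holds.

We check the other properties for each $F_n$ by induction. For (a), associators
are exponentials of Lie series, so they are multiplicative for direct sums and
trivial on abelian Lie algebras. Hence $\varphi=\varphi_1+\varphi_2$, and
$f=f_1+f_2$ since $\hh$ is natural. For (c), products, coproducts and $\hh$
preserve the elements of filtration degree $\geq0$.

For (b), let $\omega$ be the anti-automorphism $S^{\otimes k}$ of
$U(\G)^{\otimes k}\fh$ combined with $\hbar\mapsto-\hbar$. Changing $t$ to $-t$
amounts to changing $\hbar$ to $-\hbar$, so (b) says that $\omega(F)=F^{-1}$. Since
$\omega(\hbar t^{i,j})=-\hbar t^{i,j}$, the map $\omega$ inverts $\Phi$ and $\Phi'$.
If it inverts $F_{n-1}$, it inverts $\Phi^{F_{n-1}}$, and therefore
$\omega(\hbar^n\varphi)=-\hbar^n\varphi$. Now $S$ is induced by $-\id_\G$, so it
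commutes with $\hh$. Thus $\omega(\hbar^nf)=-\hbar^nf$, and $\omega$ inverts $F_n$.
\end{proof}

\begin{lemma} \label{lemma:unique}
Let $F,T$ be invariant twists with $\Phi^F=\Phi^T$. Assume that both are symmetric,
or that $\wedge^2(\G)^\G=0$. Then $T=z*F$ for a central $z\in1+\hbar U(\G)\fh$.
\end{lemma}

\begin{proof}
If $T-F=\hbar^nf+O(\hbar^{n+1})$, then $f$ is invariant and $df=0$. Either
assumption gives $\Pi f=0$. So $f=d\hh f$, and $\hh f$ is central. Replace $F$ by
$(1+\hbar^n\hh f)*F$, which is congruent to $T$ modulo $\hbar^{n+1}$, and iterate.
\end{proof}

\section{Lie bialgebras of finite rank} \label{sect:fd}

\subsection{Verma modules and the twist $J_\Phi$}

A {\it Manin pair} $(\G,\A)$ consists of a Lie algebra $\G$, an invariant symmetric
form inducing an isomorphism $\G\simeq\G^*$, and a subalgebra $\A=\A^\perp$. Let
$t$ be the inverse of the form; it lies in $\A\otimes\G+\G\otimes\A$. The
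{\it Verma module} is $M=U(\G)/U(\G)\A$, with generator $\one$. It has a
$\G$-linear coproduct $\Delta$ with $\Delta(\one)=\one\otimes\one$. Evaluation at
$\one$ identifies $\on{End}_\G(M)$ with $M^\A$.

We recall the construction of \cite[Sections 2--4]{EK1}, which works without
change over $\cO$. Let $\A$ be a Lie bialgebra and $\G=\A\oplus\B$ its double. Let
$M_+,M_-$ be the Verma modules of $(\G,\A)$ and $(\G,\B)$. We identify
$W=M_+\otimes M_-$ with $U(\G)$ by $x\mapsto x(\one\otimes\one)$. Make the
$\G$-modules, with morphisms $\on{Hom}_\G(\cdot,\cdot)\fh$, into a braided category
by means of $\Phi$ and $e^{\hbar t/2}$. Let
$$
B_\Phi:(M_+\otimes M_+)\otimes(M_-\otimes M_-)\to W\otimes W
$$
be the braiding of the two middle factors, composed with the required
associativity constraints. Put
$$
D_\Phi=B_\Phi\circ(\Delta\otimes\Delta):W\to W\otimes W,\qquad
\lambda_\Phi=\Phi\circ(\Delta\otimes\id):W\to M_+\otimes W.
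$$
Then $J_\Phi=D_\Phi(1)^{-1}$ satisfies $\wt d(J_\Phi)=\Phi$. The algebra $U(\G)\fh$,
with coproduct $\Ad(J_\Phi)\circ\Delta$ and $R$-matrix
$\cR_\Phi=J_\Phi^{2,1}e^{\hbar t/2}J_\Phi^{-1}$, is a quasitriangular Hopf algebra
$U_\Phi(\G)$. Finally, $Q_\Phi(\A)$ is the Hopf subalgebra of all $y$ such that
right multiplication by $y$ on $W$ has the form $(\id\otimes x)\circ\lambda_\Phi$
for a morphism $x:W\to M_-$.

By \cite[Part II]{EK1}, this Hopf algebra is isomorphic to the value at $\A$ of the
quantization functor. By \cite[Theorem 2.1]{E1}, $J_\Phi$ is gauge equivalent to
the specialization of the universal twist constructed there.

\subsection{The main result}

\begin{thm} \label{thm:main}
Let $\A$ be a Lie bialgebra, free of finite rank over $\cO$, and let $\G$ be its
double. For any associators $\Phi,\Phi'$, there exists $v\in1+\hbar U(\G)\fh$ such
that
$$
J_\Phi=v*(J_{\Phi'}F_{\G,t}).
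$$
Conjugation by $v$ is an isomorphism of quasitriangular Hopf algebras
$U_{\Phi'}(\G)\to U_\Phi(\G)$, and it maps $Q_{\Phi'}(\A)$ onto $Q_\Phi(\A)$.
\end{thm}

The element $v$ is not claimed to be functorial in $\A$. We first draw two
consequences. Recall from \cite{EK2} that $Q_\Phi$ extends to an equivalence
between topologically free Lie bialgebras over $\KK\fh$ and QUE algebras.

\begin{cor} \label{cor:main}
{\rm1)} The bijection induced by $Q_\Phi$ between isomorphism classes of Lie
bialgebras free of finite rank over $\KK\fh$, and of QUE algebras with
finite-dimensional classical limit, does not depend on $\Phi$.

{\rm2)} Let $A$ be an associative $\KK$-algebra and $r\in A\otimes A$ a solution of
the classical Yang--Baxter equation. The Etingof--Kazhdan quantizations of $r$ for
$\Phi$ and $\Phi'$ are conjugate by $v\otimes v$, for some $v\in1+\hbar A\fh$.
\end{cor}

\begin{proof}
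For 1), call $s$ the parameter on which the Lie bialgebra depends, apply the
theorem with $\cO=\KK[[s]]$, and put $s=\hbar$. For 2), the quantization of $r$ is
by definition the image of $\cR_\Phi$ under an algebra map $U(\G)\to A$, where
$\G$ is the double of a finite-dimensional Lie bialgebra determined by $r$
\cite[Section 5]{EK1}.
\end{proof}

\subsection{Invariant group-like elements}

Theorem \ref{thm:main} will follow from a statement on a single Manin pair.

\begin{prop} \label{prop:key}
Let $(\G,\A)$ be a Manin pair over $\cO$ and let $F=F_{\G,t}$. There exists
$e\in\one+\hbar M^\A\fh$ such that $F\Delta(e)=e\otimes e$.
\end{prop}

We treat two special cases, and then a reduction step.

\begin{lemma} \label{lemma:split}
Proposition \ref{prop:key} holds if $\G=\A\oplus\mm$ with $[\A,\mm]\subset\mm$.
\end{lemma}

\begin{proof}
Symmetrization gives an isomorphism $S(\mm)\to M$ of coalgebras and of
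$\A$-modules. So $\hh$ acts on $M^{\otimes\bullet}$ and commutes with $\A$. Suppose
that $e\in\one+\hbar M^\A\fh$ satisfies
$F\Delta(e)=e\otimes e+\hbar^nb+O(\hbar^{n+1})$. This holds for $e=\one$, $n=1$.
The element $b$ is symmetric and $\A$-invariant.

The $t^{i,j}$ kill $e^{\otimes3}$. They also kill the image of
$(\Delta\otimes\id)\Delta$, since they are invariant and kill $\one^{\otimes3}$. So
$\Phi$ and $\Phi'$ fix these vectors. Apply the identity
$\Phi'F^{1,2}F^{12,3}=F^{2,3}F^{1,23}\Phi$ to $(\Delta\otimes\id)\Delta(e)$. In order
$\hbar^n$ we get
$$
b\otimes\one+(\Delta\otimes\id)(b)=\one\otimes b+(\id\otimes\Delta)(b),
$$
that is, $db=0$. As $\Pi b=0$, we have $b=d\hh b$, with $\hh b\in M^\A$. Replacing
$e$ by $e+\hbar^n\hh b$ removes the error in order $\hbar^n$, and we iterate.
\end{proof}

\begin{lemma} \label{lemma:ss}
Let $(\sss,\kk)$ be a Manin pair over a field containing $\KK$, with $\sss$ and
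$\kk$ semisimple. Then $F_{\sss,t}(\one\otimes\one)=\one\otimes\one$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. Choose a $\kk$-stable
complement $\mm_0$ to $\kk$. Define $\pi:\mm_0\to\kk$ by
$\langle\pi(x),y\rangle=\langle x,y\rangle$ for $y\in\mm_0$. Then
$\mm=\{x-\frac12\pi(x)\}$ is an isotropic $\kk$-stable complement. We have
$\langle[\mm,\mm],\kk\rangle=\langle\mm,[\mm,\kk]\rangle=0$, so
$[\mm,\mm]\subset\kk$. Hence $\sigma=\id_\kk\oplus(-\id_\mm)$ is an automorphism of
$\sss$, and it changes the sign of the form.

On each simple ideal the form is a nonzero multiple of the Killing form, so
$\sigma$ stabilizes no simple ideal. Therefore $\sss\simeq\sss_1\oplus\sss_1$, with
$t=(t_1,-t_1)$ and $\kk$ the diagonal. Then $M=U(\sss_1)$, and
$(x\otimes y)\one=xS(y)$. By Proposition \ref{prop:F} (a) and (b),
$$
F_{\sss,t}(\one\otimes\one)=F_{\sss_1,t_1}\cdot(S\otimes S)(F_{\sss_1,-t_1})=1 .
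\qedhere
$$
\end{proof}

Call a Lie filtration of $\G$ {\it admissible} for $(\G,\A)$ if
$$
(\G^i)^\perp=\G^{1-i}\ \text{ for all }i,\qquad\A\subset\G^0,\qquad\G^1\neq0.
$$
Put $\qq=\G^0$, $\N=\G^1$ and $\lie=\qq/\N$. Then $\N\subset\A$, and $(\lie,\A/\N)$
is a Manin pair of smaller rank.

\begin{lemma} \label{lemma:red}
If Proposition \ref{prop:key} holds for $(\lie,\A/\N)$, it holds for $(\G,\A)$.
\end{lemma}

\begin{proof}
Since $\N$ is an ideal of $\qq$, the space $\mathcal N=U(\qq)+U(\G)\N$ is a
subalgebra of $U(\G)$, in which $U(\G)\N$ is a two-sided ideal. By the PBW theorem
the quotient is $U(\lie)$. Applying this to $\G^{\oplus n}$, we get subalgebras
$\mathcal N_n\subset U(\G)^{\otimes n}$ and algebra maps
$\chi:\mathcal N_n\to U(\lie)^{\otimes n}$. These maps commute with coproducts,
permutations and the adjoint action of $\qq$.

Choose a basis adapted to the filtration, and write PBW monomials with the
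filtration degrees increasing from left to right. A monomial of total degree
$\geq0$ either ends with a factor of positive degree, or has only factors of degree
$0$. So $\mathcal N_n$ contains all elements of filtration degree $\geq0$.

The condition $(\G^i)^\perp=\G^{1-i}$ gives $t\in\sum_i\G^i\otimes\G^{-i}$, and
$\chi(t)$ is the inverse $t_\lie$ of the form of $\lie$. By Proposition
\ref{prop:F} (c), $F\in\mathcal N_2\fh$. Applying $\chi$ to $\Phi^F=\Phi'$, we see
that $\chi(F)$ is a symmetric invariant twist relating $\Phi$ to $\Phi'$ for
$(\lie,t_\lie)$. By Lemma \ref{lemma:unique}, $\chi(F)=z*F_{\lie,t_\lie}$ for a
central $z$.

The subcoalgebra $M'=U(\qq)\one$ of $M$ is killed by $\N$, and it is the Verma
module of $(\lie,\A/\N)$. So $F$ acts on $(M'\otimes M')\fh$ as $\chi(F)$. If
$e'\in M'\fh$ solves the problem for $(\lie,\A/\N)$, then $e=ze'$ is $\A$-invariant,
and
$$
F\Delta(e)=(z\otimes z)F_{\lie,t_\lie}\Delta(e')=e\otimes e. \qedhere
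$$
\end{proof}

The pairs which cannot be reduced in this way are described by the next result,
proved in Appendix \ref{app:manin}.

\begin{prop} \label{prop:structure}
Let $(\G,\A)$ be a Manin pair over a field of characteristic $0$, with no
admissible filtration. Then it is an orthogonal direct sum
$(\sss,\kk)\oplus(\G',\C)$ of Manin pairs, where $\sss$ and $\kk$ are semisimple,
and $\G'=\C\ltimes\I$ for an isotropic abelian ideal $\I$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We use induction on the rank. Let $\LL$ be the fraction field of $\cO$. If
$(\G_\LL,\A_\LL)$ has an admissible filtration, its intersection with $\G$ is an
admissible filtration of $(\G,\A)$, because saturated submodules are direct
summands. Lemma \ref{lemma:red} then applies.

Otherwise $\G_\LL=\sss\oplus(\C\ltimes\I)$ and $\A_\LL=\kk\oplus\C$, as in
Proposition \ref{prop:structure}. Let $\I_\cO=\I\cap\G$, and let $\C_\cO$ be the
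image of $\G$ under the projection to $\C$ along the ideal $\sss\oplus\I=\I^\perp$.
Then $\C_\cO$ is a Lie algebra over $\cO$ which preserves $\I_\cO$. It is dual to
$\I_\cO$, since $\I_\cO$ is a direct summand of $\G$. So
$(\C_\cO\ltimes\I_\cO,\C_\cO)$ is a Manin pair over $\cO$, with Verma module
$S(\I_\cO)\one$. Lemma \ref{lemma:split} gives a solution $p\one$ for this pair,
with $p\in1+\hbar S(\I_\cO)\fh$.

Since $\I_\cO\subset\G$, the formula $e=p\one$ also defines an element of $M\fh$.
Over $\LL$, the module $M$ is the tensor product of the Verma modules of the two
summands. So $e$ is $\A$-invariant. By Proposition \ref{prop:F} (a) and Lemma
\ref{lemma:ss}, $F\Delta(e)=e\otimes e$ holds over $\LL$, hence over $\cO$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Proposition \ref{prop:key} to $(\G,\A)$ and to $(\G,\B)$. The resulting
elements define automorphisms $u_\pm\equiv\id$ (mod $\hbar$) of $M_\pm\fh$, with
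$$
F\circ\Delta=(u_\pm\otimes u_\pm)\circ\Delta\circ u_\pm^{-1}.
$$
Put $u=u_+\otimes u_-$. Write $F_{X,X'}$ for the action of $F$ on $X\otimes X'$, and
$F_W=F_{M_+,M_-}$. Let $w=u^{-1}F_W$. This is a $\G$-linear automorphism of
$W\fh=U(\G)\fh$, so it is right multiplication by some $v\equiv1$.

Since $F$ is symmetric, commutes with $t$, and satisfies $\Phi^F=\Phi'$, it makes
the identity functor a braided tensor equivalence between the categories defined
by $\Phi$ and $\Phi'$. In particular,
$$
F^{1,2}F^{3,4}F^{12,34}B_\Phi=B_{\Phi'}F^{1,2}F^{3,4}F^{12,34}.
$$
Composing with $\Delta\otimes\Delta$, we get
$$
(F_W\otimes F_W)F_{W,W}D_\Phi=B_{\Phi'}(F\Delta\otimes F\Delta)F_W
=(u\otimes u)D_{\Phi'}u^{-1}F_W .
$$
Thus $(w\otimes w)F_{W,W}D_\Phi=D_{\Phi'}w$. Evaluated at $1$, this reads
$$
FJ_\Phi^{-1}(v\otimes v)=\Delta(v)J_{\Phi'}^{-1},
$$
which is $J_\Phi=v*(J_{\Phi'}F)$. As $F$ commutes with $\Delta(U(\G))$ and with $t$,
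and $F^{2,1}=F$, it follows that $\Ad(v)$ intertwines the coproducts and the
$R$-matrices of $U_{\Phi'}(\G)$ and $U_\Phi(\G)$.

In the same way, composing $F^{2,3}F^{1,23}\Phi=\Phi'F^{1,2}F^{12,3}$ with
$\Delta\otimes\id$ gives
$(u_+^{-1}\otimes w)F_{M_+,W}\lambda_\Phi=\lambda_{\Phi'}w$. So for every morphism
$x:W\to M_-$,
$$
w(\id\otimes x)\lambda_\Phi=(u_+^{-1}\otimes u_-^{-1}x)F_{M_+,W}\lambda_\Phi
=(\id\otimes u_-^{-1}xw^{-1})\lambda_{\Phi'}w .
$$
The map $x\mapsto u_-^{-1}xw^{-1}$ is bijective. Hence
$v^{-1}Q_\Phi(\A)v=Q_{\Phi'}(\A)$. \hfill\qed

\begin{remark}
In \cite{E1}, associators are not required to be group-like. When $\cO=\KK$,
Theorem \ref{thm:main} holds in that generality. Indeed, the group-like property
enters only through Proposition \ref{prop:F} (a) and (b). Over a field these are
not needed, because Lemma \ref{lemma:split} applies directly to the pairs of
Proposition \ref{prop:structure}.
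\end{remark}

\section{Infinite-dimensional Lie bialgebras} \label{sect:inf}

In this section we work over $\KK$. Isomorphisms of quantizations are isomorphisms
of topological Hopf algebras over $\KK\fh$.

\begin{thm} \label{thm:inf}
There is a countable family of Lie bialgebras $\A^\kappa$, defined over $\QQ$,
finitely presented as Lie algebras and graded with finite-dimensional components,
with the following properties.

{\rm1)} If $\Phi\neq\Phi'$, then $Q_\Phi(\A^\kappa)\not\simeq Q_{\Phi'}(\A^\kappa)$
for some $\kappa$.

{\rm2)} For $\A^\infty=\bigoplus_\kappa\A^\kappa$, we have
$Q_\Phi(\A^\infty)\simeq Q_{\Phi'}(\A^\infty)$ if and only if $\Phi=\Phi'$.
\end{thm}

\subsection{Properties of the quantization functor} \label{sect:EK}

A {\it dimodule} (or Drinfeld--Yetter module) over a Lie bialgebra $\A$ is a vector
space with compatible action and coaction of $\A$. We use the following results of
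\cite[Part II]{EK1}, \cite{EK2} and \cite[Theorem 4.1]{EK6}; see also
\cite[Sections 2 and 6]{ATL}.

(Q1) $Q_\Phi(\A)=S(\A)\fh$ as a $\KK\fh$-module. For each dimodule $X$, the space
$X\fh$ is a $Q_\Phi(\A)$-module, which reduces modulo $\hbar$ to the
$U(\A)$-module $X$.

(Q2) The functor $X\mapsto X\fh$ is a tensor functor from dimodules, with
associativity constraint $\Phi$, to $Q_\Phi(\A)$-modules. We write its tensor
structure as $J_{X,X'}:(X\otimes X')\fh\to X\fh\,\widehat\otimes\,X'\fh$. It is the
identity modulo $\hbar$, it is the identity if $X$ or $X'$ is trivial, and
$\wt d(J)=\Phi$.

(Q3) The Hopf operations, the actions and $J$ are given by universal acyclic
formulas in the bracket, cobracket, action and coaction.

By (Q3), these structures respect gradings. Let $\kk\subset\A$ be a Lie
subbialgebra, and call $X_0\subset X$ a {\it $\kk$-subdimodule} if it is
$\kk$-stable and the coaction maps it to $\kk\otimes X_0$. Again by (Q3), the
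action of $Q_\Phi(\kk)\subset Q_\Phi(\A)$ on such subspaces, and the map $J$ on their
tensor products, are those of the Lie bialgebra $\kk$.

\subsection{The Lie bialgebras $\A^\kappa$}

An index $\kappa=(N,V_1,V_2,Y)$ consists of an integer $N\geq2$, two
finite-dimensional irreducible $\SL_N$-modules $V_1,V_2$, and an irreducible
submodule $Y\subset V_1\otimes V_2$, all defined over $\QQ$. Let $\kk=\GL_N$, and let
the identity matrix $E$ act by $1$ on $V_1$ and by $2$ on $V_2$.

Let $\Omega\in S^2(\SL_N)$ be the inverse of the trace form. It acts on $Y$ by a
rational scalar, so $t_0=\Omega+cE\otimes E$ kills $Y$ for a unique $c\in\QQ$. Let
$r_0=r'\otimes r''$ (summation understood) be the standard $r$-matrix of $\SL_N$
plus $\frac c2E\otimes E$, normalized by $r_0+r_0^{2,1}=t_0$. Then $\kk$ is a Lie
bialgebra with cobracket $\partial r_0(x)=[x\otimes1+1\otimes x,r_0]$. There is a
Lie algebra map $\varpi$ from the double of $\kk$ to $\kk$, which is the identity on
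$\kk$ and sends $b\in\kk^*$ to $b(r')r''$. Through $\varpi$, every $\kk$-module is a
dimodule over $\kk$.

Put $V=V_1\oplus V_2$ and $\wt Y=\{y-y^{2,1}\mid y\in Y\}\subset\wedge^2(V)$. We view
$\wedge^2(V)$ as the degree $2$ part of the free Lie algebra $\on{Lie}(V)$. Define
$$
\A^\kappa=\kk\ltimes\N,\qquad\N=\on{Lie}(V)/(\wt Y),
$$
graded with $\kk$ in degree $0$ and $V$ in degree $1$. The following is an instance
of Majid's bosonization \cite{Ma}.

\begin{lemma}
The cobracket of $\kk$ extends to a graded Lie bialgebra structure on $\A^\kappa$,
with $\delta(v)=r''v\otimes r'-r'\otimes r''v$ for $v\in V$.
\end{lemma}

\begin{proof}
The map $\delta-\partial r_0$ sends $v$ to $r'v\otimes r''+r''v\otimes r'$. It is
$\kk$-equivariant on $V$, because $t_0$ is invariant. So it extends to a
$1$-cocycle of $\kk\ltimes\on{Lie}(V)$ vanishing on $\kk$, and $\delta$ extends to a
$1$-cocycle. Antisymmetry and the co-Jacobi identity can be checked on generators.
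On $V$, the latter says that $\varpi:\kk^*\to\kk$ is a Lie algebra map. For
$v,w\in V$, the cocycle identity gives
$$
\delta([v,w])=r''[v,w]\otimes r'-r'\otimes r''[v,w]+t_0(v\otimes w-w\otimes v).
$$
Since $t_0\wt Y=0$, we get $\delta(\wt Y)\subset\kk\wedge\wt Y$. So the ideal
generated by $\wt Y$ is a coideal.
\end{proof}

\subsection{An invariant of the quantization}

Fix $\kappa$, and put $\A=\A^\kappa$ and $H=Q_\Phi(\A)$. Then $H$ is the
$\hbar$-adic completion of $\bigoplus_{k\geq0}H_k$, with $H_0=Q_\Phi(\kk)$. Each
$H_k$ is a free right $H_0$-module of finite rank, since this holds modulo $\hbar$.

Consider $U(\kk)$ as a dimodule over $\kk$. Right multiplications are
endomorphisms of it, so $H_0$ acts on $U(\kk)\fh$ by left multiplications. This
gives an algebra map $H_0\to U(\kk)\fh$, which is an isomorphism since it is one
modulo $\hbar$. Likewise, $J$ is given on $\kk$-modules by an element
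$J_0\in U(\kk)^{\otimes2}\fh$, and $\wt d(J_0)=\Phi$ for the tensor $t_0$. We thus
identify $H_0$ with $(U(\kk)\fh,\Ad(J_0)\circ\Delta)$.

The following objects depend only on the graded Hopf algebra $H$:
$$
\cL=\bigoplus_kH_k\otimes_{H_0}\KK\fh,\qquad
\cP=\bigoplus_kH_k\otimes_{H_0}\cL_1 .
$$
We grade $\cP$ so that $\cP_1=\cL_1$. Let $\mathsf p:\cP\to\cL$ and
$\mathsf c:\cP\to\cL\otimes\cP$ be the module maps given on $\cP_1$ by
$\mathsf p(v)=v$ and $\mathsf c(v)=1\otimes v$. Let
$\mathcal Y\subset\cL_1\otimes\cL_1$ be the projection of
$\mathsf c(\cP_2\cap\on{Ker}\mathsf p)$ to $\cL_1\otimes\cP_1$.

\begin{lemma} \label{lemma:inv}
We have $\cL_1=V\fh$ as a $U(\kk)\fh$-module, and $\mathcal Y=J_0\wt Y\fh$.
\end{lemma}

\begin{proof}
Let $\G=\bigoplus_{k\in\ZZ}\G_k$ be the graded double of $\A$. Then $\G_0$ is the
double of $\kk$, and the formula for $\delta(v)$ shows that it acts on $\G_1=V$
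through $\varpi$. Graded $\G$-modules which are bounded below are dimodules over
$\A$. In such a module, a $\G_0$-submodule killed by $\G_{<0}$ is a
$\kk$-subdimodule. Put
$$
L=U(\G)\otimes_{U(\G_{\leq0})}\KK=U(\N),\qquad
P=U(\G)\otimes_{U(\G_{\leq0})}V=U(\N)\otimes V,
$$
where $\G_{<0}$ acts by zero on $V$, and $P_1=V$. The subspaces $L_0$, $L_1=V$ and
$P_1$ are killed by $\G_{<0}$. So there are $\G$-maps $p:P\to L$ and
$c:P\to L\otimes P$ with $p(v)=v$ and $c(v)=1\otimes v$.

In degree $2$, $p$ is the quotient map $V\otimes V\to(V\otimes V)/\wt Y$. So
$\wt Y\subset P_2$ is the lowest component of the submodule $\on{Ker}p$, and it is
killed by $\G_{<0}$. For $y\in\wt Y$ we have $c(y)=y+1\otimes y$, where the first
term lies in $L_1\otimes P_1$ and the second in $L_0\otimes P_2$.

By Section \ref{sect:EK}, $H_0$ acts on $L_0\fh$ by the counit, and on $L_1\fh$ and
$P_1\fh$ as on the $\kk$-module $V$. The resulting maps $\cL_k\to L_k\fh$ and
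$\cP_k\to P_k\fh$ are isomorphisms modulo $\hbar$ between free modules of finite
rank, hence isomorphisms. They identify $\mathsf p$ with $p$ and $\mathsf c$ with
$J_{L,P}\circ c$, since these are $H$-linear maps which agree on $P_1$. Finally,
$L_0$, $L_1$, $P_1$ and $\wt Y\subset P_2$ are $\kk$-subdimodules. Therefore
$\mathsf c(y)=J_0y+1\otimes y$ for $y\in\wt Y$.
\end{proof}

We use primes for the objects attached to $\Phi'$.

\begin{lemma} \label{lemma:graded}
If $H\simeq H'$, there is a graded isomorphism $H\to H'$ which is the identity
modulo $\hbar$.
\end{lemma}

\begin{proof}
Modulo $\hbar$, an isomorphism $\theta$ comes from a Lie bialgebra automorphism
$\alpha$ of $\A$. Composing with $Q_{\Phi'}(\alpha^{-1})$, we may assume that
$\theta\equiv\id$.

Let $I=H_{\geq1}$, and let $g:H\to H'/I'=H'_0$ be induced by $\theta$. The operator
$[E,\cdot\,]$ is bijective on $I$, because modulo $\hbar$ it is diagonalizable with
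positive integer eigenvalues. Also, $g(E)$ is central in $H_0'$ modulo $\hbar$. So
$g(I)\subset\hbar^kH'_0$ implies $g(I)=[g(E),g(I)]\subset\hbar^{k+1}H'_0$. Hence
$g(I)=0$, that is, $\theta(I)\subset I'$.

Since $\N$ is generated in degree $1$, $H_{\geq k}$ is the closure of $I^k$. So
$\theta(H_{\geq k})\subset H'_{\geq k}$ for all $k$. The degree-preserving part of
$\theta$ is then a Hopf algebra map. It is the identity modulo $\hbar$, so it is an
isomorphism.
\end{proof}

\begin{prop} \label{prop:Y}
If $Q_\Phi(\A^\kappa)\simeq Q_{\Phi'}(\A^\kappa)$, then $F_{\SL_N,\Omega}$ preserves
$Y\fh\subset(V_1\otimes V_2)\fh$.
\end{prop}

\begin{proof}
Take a graded isomorphism as in Lemma \ref{lemma:graded}. By Lemma
\ref{lemma:inv}, it induces an algebra automorphism $\theta_0\equiv\id$ of
$U(\kk)\fh$, and a $\theta_0$-semilinear automorphism $\theta_V$ of $V\fh$. The map
$\theta_0$ intertwines $\Ad(J_0)\circ\Delta$ and $\Ad(J'_0)\circ\Delta$, and
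\begin{equation} \label{eq:Y}
(\theta_V\otimes\theta_V)(J_0\wt Y\fh)=J_0'\wt Y\fh .
\end{equation}

The element $\theta_0(E)$ is central, and primitive for $\Ad(J_0')\circ\Delta$. So
it is primitive for $\Delta$, and $\theta_0(E)=\mu E$ with $\mu\in\KK\fh$. Taking
traces on $V\fh$ gives $\mu=1$. Since $H^1(\SL_N,U(\kk))=0$, we get
$\theta_0=\Ad(u)$ for some $u\in1+\hbar U(\kk)\fh$. Then $u^{-1}\theta_V$ commutes
with $\kk$. It is therefore a scalar on $V_1$ and on $V_2$, which are
non-isomorphic $\kk$-modules.

The compatibility of $\theta_0$ with the coproducts says that
$$
T=\Delta(u)^{-1}(J'_0)^{-1}(u\otimes u)J_0
$$
is an invariant twist. We have $u*J_0=J_0'T$, so $\Phi^T=\Phi'$ by (\ref{JF}). The
left side of (\ref{eq:Y}) is $(u\otimes u)J_0\wt Y\fh=J_0'\Delta(u)T\wt Y\fh$. So
$T$ preserves $\wt Y\fh$, and hence $Y\fh$.

Now $\wedge^2(\kk)^\kk=0$. By Lemma \ref{lemma:unique} and Proposition
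\ref{prop:F} (a), $T=z*F_{\kk,t_0}=z*F_{\SL_N,\Omega}$ for a central $z$. Since $z$
acts by scalars on $V_1$, $V_2$ and $Y$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inf}}

1) Assume that $\Phi\neq\Phi'$, and that
$Q_\Phi(\A^\kappa)\simeq Q_{\Phi'}(\A^\kappa)$ for all $\kappa$. The lowest term
$\psi$ of $\Phi'-\Phi$ is a nonzero Lie polynomial of degree $m\geq2$. Let $f_N$ be
the coefficient of $\hbar^m$ in $F_{\SL_N,\Omega}$.

By Proposition \ref{prop:Y}, $f_N$ preserves every irreducible submodule of
$V_1\otimes V_2$ defined over $\QQ$. So it preserves every rational line in each
multiplicity space, and it acts by a scalar on each isotypic component. Therefore
$f_N$ commutes on $V_1\otimes V_2$ with all invariant elements of
$U(\SL_N)^{\otimes2}$. The modules $V_1\otimes V_2$ separate the points of
$U(\SL_N)^{\otimes2}$. Hence $f_N$ is central in $(U(\GL_N)^{\otimes2})^{\GL_N}$ for
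every $N$. This contradicts Proposition \ref{prop:central} below.

2) As in Lemma \ref{lemma:graded}, an isomorphism
$Q_\Phi(\A^\infty)\to Q_{\Phi'}(\A^\infty)$ may be taken to be the identity modulo
$\hbar$. Compose it with the quantizations of the inclusion
$\A^\kappa\to\A^\infty$ and of the projection $\A^\infty\to\A^\kappa$. We get a Hopf
algebra map $Q_\Phi(\A^\kappa)\to Q_{\Phi'}(\A^\kappa)$ which is the identity modulo
$\hbar$, hence an isomorphism. So $\Phi=\Phi'$ by 1). \hfill\qed

\appendix

\section{Manin pairs without admissible filtration
(proof of Proposition \ref{prop:structure})} \label{app:manin}

Reduction by isotropic ideals goes back to \cite{MR}, and reduction by parabolic
subalgebras is used for reductive $\G$ in \cite{De}. We combine the two.

We need the Borel--Tits theorem \cite{BT} in the following form. Let $\sss$ be a
semisimple Lie algebra over a field of characteristic $0$, and let
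$\mathfrak u\neq0$ be a subalgebra of ad-nilpotent elements. Then the normalizer of
$\mathfrak u$ lies in a proper parabolic subalgebra defined over that field.
Equivalently, it lies in $\sss_{\geq0}$ for a $\ZZ$-grading of $\sss$ with
$\sss_{>0}\neq0$.

Let $\I$ be a maximal isotropic ideal of $\G$, and let $\pp=\I^\perp$. Then $\pp$ is
an ideal, and $[\pp,\I]=0$ because
$\langle[\pp,\I],\G\rangle=\langle\I,[\G,\pp]\rangle=0$.

\smallskip
{\it Step 1. We have $\A\cap\I=0$ and $\A+\pp=\G$.}
The orthogonal of $\A\cap\I$ is the subalgebra $\A+\pp$. Put
$$
\G^{-1}=\G,\qquad\G^0=\A+\pp,\qquad\G^1=\A\cap\I,\qquad\G^2=0 .
$$
This is a Lie filtration, since $[\G^0,\G^1]\subset\G^1$, $[\G^1,\G^1]=0$ and
$[\G,\G^1]\subset\I\subset\G^0$. It would be admissible if $\A\cap\I\neq0$.

\smallskip
{\it Step 2. Splitting off a semisimple ideal.}
The Lie algebra $\bar\G=\pp/\I$ has a nondegenerate form. By maximality of $\I$, it
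has no nonzero isotropic $\G$-stable subspace. So every $\G$-stable subspace is
nondegenerate, and $\bar\G$ is an orthogonal sum of minimal $\G$-stable ideals. The
derived algebra and the radical of such an ideal are $\G$-stable, so the ideal is
abelian or semisimple. Thus $\bar\G=\bar\sss\oplus Z$, with $\bar\sss$ semisimple and
$Z$ central.

The preimage of $\bar\sss$ in $\pp$ is an ideal of $\G$ and a central extension of
$\bar\sss$. Its derived algebra $\sss$ is therefore an ideal of $\G$ which maps
isometrically onto $\bar\sss$. Hence $\G=\sss\oplus\G'$ with $\G'=\sss^\perp$. We have
$\pp=\sss\oplus\pp'$, where $\pp'=\pp\cap\G'$ and $\pp'/\I=Z$. In particular, $\pp'$
is nilpotent.

\smallskip
{\it Step 3. The projection $\kk$ of $\A$ to $\sss$ is semisimple.}
The orthogonal of $\kk$ in $\sss$ is $\A\cap\sss$, an ideal of $\kk$. So $\sss/\kk$
is dual, as a $\kk$-module, to an ideal of $\kk$. Suppose that the radical
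$\mathfrak r$ of $\kk$ is nonzero. If $[\kk,\mathfrak r]\neq0$, put
$\mathfrak u=[\kk,\mathfrak r]$; this ideal acts nilpotently on every
finite-dimensional $\kk$-module. Otherwise put $\mathfrak u=\mathfrak r$; it acts by
zero on $\kk$, hence on $\sss/\kk$.

In both cases $\mathfrak u$ is a nonzero ideal of $\kk$ consisting of ad-nilpotent
elements of $\sss$. So $\kk\subset\sss_{\geq0}$ for a grading with $\sss_{>0}\neq0$.
This grading is inner, so the form pairs $\sss_j$ with $\sss_{-j}$. Place $\G'$ in
degree $0$. Then $\G^i=\G_{\geq i}$ is an admissible filtration, a contradiction.

\smallskip
{\it Step 4. End of the proof.}
By Step 1, $\A\cap\pp$ embeds in $\bar\G$. Its image $\bar\A$ equals its own
orthogonal. The isotropic subspace $\bar\A\cap Z$ is stable under $\A$ and is killed
by $\pp$. It is therefore stable under $\G=\A+\pp$, and so it is zero. Hence the
projection to $\sss$ embeds $\A\cap\pp$ as an ideal of $\kk$, and $\A\cap\pp$ is
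semisimple. Its projection to the nilpotent algebra $\pp'$ vanishes, so
$\A\cap\pp=\A\cap\sss$.

It follows that $\bar\A\subset\bar\sss$. Then $Z\subset\bar\A^\perp=\bar\A$, so $Z=0$.
Thus $\A\cap\sss$ equals its orthogonal $\kk$ in $\sss$, and $\A=\kk\oplus\C$ with
$\C=\A\cap\G'$. Both $\C$ and $\I=\pp'$ equal their orthogonals in $\G'$, and
$\C\cap\I=0$. Hence $\G'=\C\ltimes\I$. \hfill\qed

\section{A non-centrality statement} \label{app:central}

Keep the notation of the proof of Theorem \ref{thm:inf}. By Proposition
\ref{prop:F} (a), $f_N$ is also the element $f$ of Proposition \ref{prop:F} (d) for
$\GL_N$ with the trace form.

\begin{prop} \label{prop:central}
For some $N$, the element $f_N$ is not central in $(U(\GL_N)^{\otimes2})^{\GL_N}$.
\end{prop}

The middle part of the proof computes the center of a necklace Lie algebra, a
result known from \cite{CBEG,AKKN}. We include a direct argument.

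\begin{proof}
Put $n=m+1$. View symbols of elements of $U(\GL_N)^{\otimes3}$ as polynomial
functions of three matrices $x,y,z$. Their Poisson bracket is
$\{\phi,\phi'\}=\tr(x[\nabla_x\phi,\nabla_x\phi'])$ plus the analogous terms in $y$
and $z$.

The element $\varphi=\psi(t^{1,2},t^{2,3})$ equals $\psi(-t^{1,3}-t^{2,3},t^{2,3})$,
since $t^{1,2}+t^{1,3}+t^{2,3}$ commutes with all $t^{i,j}$. It has PBW degree
$\leq n$. Its symbol $\bar\varphi$ of degree $n$ is obtained by evaluating the same
Lie polynomial on $\tr(xz)$ and $\tr(yz)$ with the Poisson bracket. So
$\bar\varphi$ is the trace of a noncommutative polynomial independent of $N$. For
polynomials $p,q$ in $x,y$, we have $\{\tr(pz),\tr(qz)\}=\tr([p,q]z)+O(z^2)$.
Therefore
\begin{equation} \label{eq:symbol}
\bar\varphi=\tr\big(\psi(-x-y,y)z\big)+O(z^2).
\end{equation}

The homotopy $\hh$ acts only on the first factor of
$C_n^\bullet\otimes_{\SG_n}\GL_N^{\otimes n}$. So $f_N$ has PBW degree $\leq n$, and
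its symbol is $\tr P(x,y)$, where $P$ is homogeneous of degree $n$ and independent
of $N$. Moreover $d(\tr P)=\bar\varphi$.

Assume that all $f_N$ are central. Then $\{\tr P,\tr w\}=0$ for each word $w$ in
$x,y$ and each $N$. Let $P_x,P_y$ be the cyclic derivatives of $P$. The Hamiltonian
vector field of $\tr P$ is $([x,P_x],[y,P_y])$. On invariant functions it acts as
the derivation $D$ with
$$
Dx=0,\qquad Dy=[y,U],\qquad U=P_y-P_x .
$$
Traces of distinct cyclic words are linearly independent for large $N$. So $Dw$
vanishes modulo cyclic rotations, for every $w$.

Write $Dy=\sum c_{i,a,j}\,x^iax^j$, where the words $a$ begin and end with $y$. Take
$w=x^Ayx^By$ with $B>n$ and $A>B+n$. Modulo rotations,
$$
Dw=\sum c_{i,a,j}\big(x^{A+i}ax^{B+j}y+x^{A+j}yx^{B+i}a\big).
$$
Each of these cyclic words has exactly one block of at least $A$ letters $x$, and
exactly one further block of at least $B$ letters $x$. Hence, for $a\neq y$, the
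word $x^{A+i}ax^{B+j}y$ occurs only once, and $c_{i,a,j}=0$. So $[y,U]$ has degree
$1$ in $y$. The components of $U$ of positive degree in $y$ therefore commute with
$y$, and $U=\alpha x^m+\beta y^m$.

It follows that $\nabla_y-\nabla_x$ kills
$\tr(P+\frac\alpha nx^n-\frac\beta ny^n)$. This function then depends only on
$x+y$, and putting $y=0$ shows that it is a multiple of $\tr(x+y)^n$. So $\tr P$ is
a linear combination of $\tr x^n$, $\tr y^n$ and $\tr(x+y)^n$.

Consequently $\bar\varphi=d(\tr P)$ is a linear combination of $\tr(x+y)^n$,
$\tr y^n$ and $\tr(y+z)^n$. Its part linear in $z$ is a multiple of $\tr(y^mz)$. By
(\ref{eq:symbol}), the Lie polynomial $\psi(-x-y,y)$ is a multiple of $y^m$. As
$m\geq2$, this forces $\psi=0$, a contradiction.
\end{proof}

\end{document}
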